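\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[]{Hybrid bounds for the largest prime factor of polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasten proved that the largest prime factor of $n^2+1$ is $\gg(\log_2 n)^2/\log_4 n$, while for a general polynomial the known bound is $(\log_2 n)^{1+o(1)}$. We raise both exponents by one, outside a set of integers thinner than any geometric progression. For all but $O((\log x)^\epsilon)$ integers $n\le x$, we obtain the lower bound $(\log_2 n)^2$ for every polynomial with two distinct roots, and $(\log_2 n)^3/(\log_3 n)^2$ for $n^2+1$. The latter bound also holds for $abc$ triples, with equally few exceptions.
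\end{abstract}

\maketitle

\section{Introduction}

For a non-zero integer $m$ we denote its largest prime factor by $P(m)$, its radical by $\rad(m)$, and the exponent of a prime $p$ in it by $v_p(m)$. The $k$-th iterate of the logarithm is $\log_k$. Throughout, $f\in\Z[t]$ is a polynomial with at least two distinct complex roots, and constants may depend on $f$.

The problem of bounding $P(f(n))$ from below starts with St\"ormer \cite{Stormer}, and the estimate $P(n^2+1)\gg\log_2n$ is due to Mahler \cite{Mahler} and Chowla \cite{Chowla}. For general $f$, Gy\H ory and Yu \cite{GyoryYu} used linear forms in logarithms to prove
\begin{equation}\label{EqnGY}
P(f(n))\gg \frac{\log_3 n}{\log_4 n}\log_2 n .
\end{equation}
Pasten \cite{Pasten} reached the exponent $2$ for $n^2+1$ by adding an input from Shimura curves \cite{PastenShimura}, and he recently sharpened his result in \cite{PastenNew} to
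\begin{equation}\label{EqnPasten}
P(n^2+1)\gg \frac{(\log_2 n)^2}{\log_4 n}.
\end{equation}
The input in question is a bound
\begin{equation}\label{EqnProd}
\prod_{p|f(n)}v_p(f(n))\ll \rad(f(n))^{\mu}\qquad (n\gg1)
\end{equation}
for some constant $\mu$. It holds for $f=t^2+1$ by Lemma 3.2 of \cite{Pasten}. Cuevas Barrientos and Pasten \cite[Sections 4 and 5]{CuevasPasten} established it for all quadratics with distinct roots and for the cubics $(at+b)^3+c$ with $ac\neq0$, and so obtained the exponent $2$ for these. Their method needs an elliptic curve adapted to $f$, which is not available in general.

Our main results concern several values of $f$ at once. For a finite set $\mathcal N$ of large integers, let $R_{\mathcal N}$ be the radical of $\prod_{n\in\mathcal N}f(n)$.

\begin{theorem}\label{ThmGeneral}
If $x\gg1$ and $\mathcal N$ is any set of $k\ge1$ integers in $[x,x^2]$, then
$$
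(\log 2k)\log_2 x\ll \log R_{\mathcal N}.
$$
\end{theorem}

Each factor on the left was known to be $\ll\log R_{\mathcal N}$: the first by Evertse's bound \cite{Evertse} for the number of solutions of unit equations, and the second by linear forms in logarithms. The theorem bounds their product. With Shimura curves we gain a further factor.

\begin{theorem}\label{ThmQuadratic}
Let $f=t^2+1$, or more generally let $f$ satisfy \eqref{EqnProd}. If $x\gg1$ and $\mathcal N$ is any set of $k\ge1$ integers in $[x,x^2]$, then
$$
(\log 2k)(\log_2 x)^2\ll (\log R_{\mathcal N})(\log_2 R_{\mathcal N})^2.
$$
\end{theorem}

These bounds have the following consequence.

\begin{corollary}\label{CoroP}
For each $\epsilon>0$ there is $\kappa>0$ such that all but $O_\epsilon((\log x)^\epsilon)$ positive integers $n\le x$ satisfy
$$
P(f(n))\ge\kappa(\log_2 n)^2 .
$$
If $f=t^2+1$, or more generally if $f$ satisfies \eqref{EqnProd}, then all but $O_\epsilon((\log x)^\epsilon)$ of them satisfy
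$$
P(f(n))\ge\kappa\frac{(\log_2 n)^3}{(\log_3 n)^2}.
$$
\end{corollary}

Indeed, let $\mathcal N$ be the set of exceptions to the first inequality in $[z,z^2]$, with $z$ large. Chebyshev's bound gives $\log R_{\mathcal N}\ll\kappa(\log_2z)^2$, so $\#\mathcal N\le(\log z)^{O(\kappa)}$ by Theorem \ref{ThmGeneral}. We take $\kappa$ small and sum over $z=2^{2^i}\le x$. The second inequality follows from Theorem \ref{ThmQuadratic} in the same way.

We do not prove that these exceptional sets are finite, so we do not improve \eqref{EqnGY} or \eqref{EqnPasten} as bounds valid for \emph{every} $n$. The sets are, however, so thin that the corollary applies to almost all terms of any increasing sequence of at most exponential growth. For example,
$$
P\big(\lfloor e^j\rfloor^2+1\big)\gg_\epsilon\frac{(\log j)^3}{(\log_2 j)^2}
$$
for all but $O_\epsilon(J^\epsilon)$ indices $j\le J$. With $O((\log x)^\epsilon)$ exceptions allowed, Evertse's bound gives only $P(f(n))\gg(\log_2n)\log_3n$.

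For coprime positive integers with $a+b=c$, Pasten \cite[Corollary 1.5]{Pasten} showed that $P(abc)\gg(\log_2c)^2/\log_3c$. Here too the exponent can be raised.

\begin{theorem}\label{ThmABC}
For each $\epsilon>0$ there is $\kappa>0$ such that all but $O_\epsilon((\log x)^\epsilon)$ triples of coprime positive integers with $a+b=c\le x$ satisfy
$$
P(abc)\ge\kappa\frac{(\log_2 c)^3}{(\log_3 c)^2}.
$$
\end{theorem}

Let us describe the method. Each $n\in\mathcal N$ gives a very small linear form in one common set of $r$ logarithms. In Section \ref{SecForms} we show that these forms span a space of small dimension, and Theorem \ref{ThmGeneral} follows by a packing argument. It is known from Loxton \cite{Loxton} and Philippon--Waldschmidt \cite{PW} that $m$ independent forms allow one to take an $m$-th root in Baker's bound, and Loxton used this to count perfect powers in short intervals. We need the root to apply to the constant depending on $r$ as well, so we give a full proof. It uses Schneider's method and Laurent's interpolation determinants \cite{Laurent}, in the manner of \cite{Waldschmidt}.

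For Theorems \ref{ThmQuadratic} and \ref{ThmABC} we use Pasten's observation that a bound such as \eqref{EqnProd} leaves only a few large exponents in each value. The primes carrying them change with $n$, so the dimension of the whole span need not drop. We count the forms instead by adapting Karger's contraction argument \cite{Karger}, which Khanna, Putterman and Sudan \cite{KPS} applied to words of small weight in linear codes. Our vectors are only approximately sparse, and a maximal minor takes over the role of the dimension.

\section{Simultaneous linear forms in logarithms}\label{SecForms}

Let $\Omega$ be $\C$ or $\C_p$ with its usual absolute value, let $K\subset\Omega$ be a number field of degree $d$, and let $h$ be the absolute logarithmic height. Let $\lambda_1,\dots,\lambda_r\in\Omega$ be linearly independent over $\Q$, with $e^{\lambda_j}\in K$. If $\Omega=\C_p$ we require $|\lambda_j|\le p^{-2}$. Choose
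$$
A_j\ge\max\{1,h(e^{\lambda_j}),|\lambda_j|\},\qquad A=\max_jA_j .
$$
We use the linear form $\ell(z)=\sum_jz_j\lambda_j$ on $\Omega^r$ and the norm $\|z\|=\sum_jA_j|z_j|$ on $\R^r$. For $z\in\Z^r$, both $|\ell(z)|$ and $h(e^{\ell(z)})$ are at most $\|z\|$. Liouville's inequality $|\beta|\ge e^{-dh(\beta)}$ for $\beta\in K^\times$, applied to $e^{\ell(z)}-1$ when $|\ell(z)|\le1$, gives
\begin{equation}\label{EqnLiouville}
|\ell(z)|\ge e^{-3d\|z\|}\qquad(z\in\Z^r,\ z\neq0).
\end{equation}

We need the following special case of Philippon's zero estimate \cite{Philippon}; see also Theorem 5.1 of \cite{Waldschmidt}.

\begin{lemma}\label{LemmaZero}
Let $u,S,T$ be positive integers and let $\mathcal S$ be a finite subset of the group $\Omega^u\times\Omega^\times$ containing the identity. Suppose that a non-zero polynomial, of total degree at most $T$ in the first $u$ variables and degree at most $S$ in the last, vanishes at all sums of $u+1$ elements of $\mathcal S$. Then there is a proper subgroup $U'\times G'$, with $U'$ a linear subspace and $G'=\{1\}$ or $\Omega^\times$, such that $\mathcal S$ meets at most $2(u+1)ST^{u-\dim U'}$ of its cosets.
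\end{lemma}

For the rest of this section, let $B\ge3$ and $H\ge1$, and let $b_1,\dots,b_m\in\Z^r$ (with $m\ge1$) be linearly independent vectors satisfying
$$
\|b_i\|\le B,\qquad|\ell(b_i)|\le e^{-H}.
$$
Let $V\subseteq\Q^r$ be their span. Let $Y\ge rA\log B$ be an integer which exceeds a sufficiently large constant depending only on $d$.

\begin{proposition}\label{PropPoints}
Let $\rho\le B$ be a positive integer with $\rho Y^8\le H$. Let $\Sigma\subset\Z^r$ be a set of vectors of norm at most $\rho$, whose image in $\Q^r/V$ spans a space of dimension $k$. Then $\#\Sigma\le(\rho Y^{11})^k$.
\end{proposition}

\begin{proof}
Put
$$
Q=\rho Y^{11},\qquad S=Y^4,\qquad T=\rho Y^5,\qquad M=TY^2,
$$
and suppose that $\#\Sigma>Q^k$.

\emph{Step 1: projection along $V$.} Choose $m$ coordinates on which the $b_i$ have determinant $\Delta\ne0$. Let $\pi$ be the projection along $V$ onto the subspace where these coordinates vanish. By Cramer's rule, for $z\in\Z^r$ we have
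$$
z-\pi z=\sum_{i=1}^m\frac{a_i}{\Delta}b_i ,
$$
where the integers $a_i$ and $\Delta$ have size at most $B^{m-1}\|z\|$ and $B^m$ respectively. Note that $\rho\le B^m\le e^Y$. Hence, if $\|z\|\le4Y\rho$, the coordinates of $\Delta\pi z$ are integers of size at most $e^{3Y}$, and for either choice of $\Omega$ we have
\begin{equation}\label{EqnClose}
|\ell(z)-\ell(\pi z)|\le rB^m\|z\|e^{-H}\le e^{-H/2}.
\end{equation}
Since $H/2>6d\rho$, it follows from \eqref{EqnLiouville} and \eqref{EqnClose} that $\pi$ is injective on $\Sigma$.

\emph{Step 2: choice of a subspace.} Consider the subspaces $U$ of the $\Omega$-span of $\pi\Sigma$ for which
$$
\#(\pi\Sigma\bmod U)\le Q^{k-\dim U}.
$$
The whole span has this property and $0$ does not. Take a minimal such $U$, of dimension $u\ge1$, and let
$$
\Sigma'=\{z\in\Sigma-\Sigma:\pi z\in U\}.
$$
For each proper subspace $U'$ of $U$ we have
$$
Q^{k-\dim U'}<\#(\pi\Sigma\bmod U')\le\#(\pi\Sigma\bmod U)\cdot\#(\pi\Sigma'\bmod U'),
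$$
and therefore
\begin{equation}\label{EqnSpread}
\#(\pi\Sigma'\bmod U')>Q^{u-\dim U'}.
\end{equation}

Let $\mathcal S\subset U\times\Omega^\times$ be the image of $\Sigma'$ under the homomorphism $z\mapsto(\pi z,e^{\ell(z)})$. We claim that no subgroup satisfies the conclusion of Lemma \ref{LemmaZero}. For $U'\neq U$ this follows from \eqref{EqnSpread}, because $Q\ge2(r+1)ST$. The remaining subgroup is $U\times\{1\}$. The kernel of $z\mapsto e^{\ell(z)}$ has rank at most $1$, so its fibres in $\Sigma'$ have at most $5\rho$ elements. As $\#\Sigma'>Q$, the set $\mathcal S$ meets more than $Q/(5\rho)>2(r+1)S$ cosets of $U\times\{1\}$. This proves the claim.

\emph{Step 3: a non-zero determinant.} Choose $u$ coordinate functions which are independent on $U$, and let $x_1,\dots,x_u$ be these functions multiplied by $\Delta$. Let $\sigma$ run over the sums of $u+1$ elements of $\Sigma'$, so that $\|\sigma\|\le4Y\rho$ and $\pi\sigma\in U$. Form the matrix with entries
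$$
x(\pi\sigma)^\tau e^{s\ell(\sigma)},
$$
whose columns are indexed by $\sigma$ and whose rows are indexed by the multi-indices $\tau$ with $|\tau|\le T$ and the integers $0\le s\le S$. It has $N=(S+1)\binom{T+u}{u}$ rows, and $\log N\le YT$. By Lemma \ref{LemmaZero} and Step 2 the rows are independent. Let $\mathcal M$ be an $N\times N$ submatrix with determinant $D\ne0$.

The number $D$ is a polynomial in $N$ numbers $e^{\ell(\sigma)}\in K$, each of height at most $4Y\rho$. This polynomial has degree at most $S$ in each variable, and integer coefficients whose sizes add up to at most $N!\,e^{3YTN}$. Thus $h(D)\le(4YT+4T)N$, and
\begin{equation}\label{EqnLower}
\log|D|\ge-5dYTN.
\end{equation}

\emph{Step 4: the determinant is too small.} Let $E(\theta)=\sum_{i<M}\theta^i/i!$. For $\theta=s\ell(\pi\sigma)$ we claim that
\begin{equation}\label{EqnTaylor}
|e^{s\ell(\sigma)}-E(\theta)|\le2^{-M}.
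\end{equation}
Note that $H\ge YM$. If $\Omega=\C$, then $|\theta|\le5T$, and by \eqref{EqnClose} the left side is at most
$$
Se^{5T-H/2}+2(5eT/M)^M\le2^{-M}.
$$
If $\Omega=\C_p$, then \eqref{EqnLiouville} gives $p^{-2}\ge|\lambda_1|\ge e^{-3dY}\ge e^{-H/2}$, so $|\theta|\le p^{-2}$ by \eqref{EqnClose}. Hence $|e^{s\ell(\sigma)}-e^\theta|\le e^{-H/2}$ and $|\theta^i/i!|\le p^{-i}$, and \eqref{EqnTaylor} follows again.

Write $\mathcal M=\mathcal M_0+\mathcal M_1$, where $\mathcal M_0$ has entries $x(\pi\sigma)^\tau E(s\ell(\pi\sigma))$. The entries of $\mathcal M_0$ have absolute value at most $e^{4YT}$, and those of $\mathcal M_1$ at most $e^{4YT}2^{-M}$.

Take linear coordinates on $U$ in which $\ell|_U$ is a multiple of the first one. Each polynomial $x^\tau E(s\ell)$ has degree less than $T+M$ in the first coordinate, and total degree at most $T$ in the others. Consequently
$$
\rk\mathcal M_0\le(T+M)\binom{T+u-1}{u-1}\le(1+Y^2)\,r\binom{T+u}{u}\le\frac N2 .
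$$
Expand $D$ by linearity in the rows. Each non-zero term takes at least $N/2$ rows from $\mathcal M_1$, so $|D|\le2^NN!\,e^{4YTN}2^{-MN/2}$. This gives
$$
\log|D|\le(6Y-Y^2/3)TN,
$$
which contradicts \eqref{EqnLower} because $Y$ is large in terms of $d$.
\end{proof}

In the next statement only the logarithms that carry large coefficients are counted.

\begin{corollary}\label{CoroRank}
Suppose that $Y\le H^{1/200}$. Let $J\subseteq\{1,\dots,r\}$, and let $b_i'$ be obtained from $b_i$ by replacing the coordinates in $J$ by $0$. If $\|b_i'\|\le H^{1/4}$ for all $i$, then
$$
m\log H\le72\,(\#J)\log Y.
$$
\end{corollary}

\begin{proof}
Let $\rho=\lfloor H^{1/2}\rfloor$. Then $\rho Y^8\le H$. Also $\rho\le B$, since $H\le3dB$ by \eqref{EqnLiouville}.

Choose a basis of the span of the $b_i'$ consisting of $m'\le m$ of these vectors. Together with the standard basis vectors indexed by $J$, they form $\#J+m'\le r$ independent vectors whose span contains $V$. Let $\Sigma$ consist of their integer combinations, with coefficients in $[0,\rho/Y]$ for the standard vectors and in $[0,\rho/(YH^{1/4})]$ for the others. Every element of $\Sigma$ has norm at most $rA\rho/Y\le\rho$. By Proposition \ref{PropPoints},
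$$
(\rho/Y)^{\#J+m'}H^{-m'/4}\le\#\Sigma\le(\rho Y^{11})^{\#J+m'-m}.
$$
Thus $\rho^m\le Y^{12\#J}(Y^{12}H^{1/4})^{m}$. The result follows from $\rho/(Y^{12}H^{1/4})\ge H^{1/6}$.
\end{proof}

\section{Proofs}\label{SecProofs}

All three theorems come from the following counting result. We keep $K$, $\lambda_j$, $A_j$, $\ell$ and $\|\cdot\|$ as in Section \ref{SecForms}. From now on $b_j$ denotes the $j$-th coordinate of a vector $b$, and sizes of coordinates and minors are taken in the ordinary absolute value.

\begin{proposition}\label{PropCount}
Let $H$ be large in terms of $d$, and put $L=\log H$. Let $G\ge2$ and $y\ge\max\{3,r,A,G\}$. Let $X$ be a non-empty set of non-zero vectors $b\in\Z^r$ with
$$
\|b\|\le GH,\qquad|\ell(b)|\le e^{-H}.
$$
Then the following hold, with constants depending only on $d$.
\begin{itemize}
\item[(i)] We have $\log(2\#X)\ll r(\log y)(\log G)/L$.
\item[(ii)] If $y\le H^{1/1000}$ and each $b\in X$ has at most $t$ coordinates of size greater than $H^{1/20}$, then $\log(2\#X)\ll t(\log y)^2/L$.
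\end{itemize}
\end{proposition}

\begin{proof}
For $F\subseteq X$ let $\rk F$ be the dimension of its span. By \eqref{EqnLiouville}, distinct elements of $X$ are at distance at least $H/(4d)$. Comparing volumes of balls in the real span of $F$, we get
\begin{equation}\label{EqnPacking}
\#F\le(1+8dG)^{\rk F}.
\end{equation}
If $y>H^{1/1000}$, this already proves (i). So assume that $y\le H^{1/1000}$.

Put $W=H^{1/80}$ and define
$$
J(F)=\{j:|b_j|>W^8\text{ for some }b\in F\}.
$$
The part of any $b\in F$ outside $J(F)$ has norm at most $y^2W^8\le H^{1/4}$. We apply Corollary \ref{CoroRank} to a maximal independent subset of $F$, with $B=H^2$ and $Y=\lceil2y^2L\rceil\le H^{1/200}$. It gives $L\rk F\le72\,\#J(F)\log Y$. Taking $F=X$ shows that $L\le72y\log Y$, hence $L\ll y^2$ and $\log Y\ll\log y$. Therefore
\begin{equation}\label{EqnRank}
\rk F\le\delta\,\#J(F)\quad\text{for all }F\subseteq X,\qquad\text{where }\delta=\frac{72\log Y}{L}\ll\frac{\log y}{L}.
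\end{equation}
Part (i) follows from \eqref{EqnPacking} and \eqref{EqnRank}.

For (ii), view $F$ as a matrix with one row for each of its elements. Let
$$
\Phi(F)=\max_{\mathcal A}\frac{|\det\mathcal A|}{W^{6k}},\qquad
\phi(F)=\left\lfloor\frac{\log\Phi(F)}{\log W}\right\rfloor,
$$
where $\mathcal A$ runs over the square submatrices of all sizes $k\ge0$, and the empty determinant is $1$. A non-zero minor has size at most $H^{2\rk F}$, so
\begin{equation}\label{EqnPhi}
0\le\phi(F)\le160\rk F\le160\,\delta\,\#J(F).
\end{equation}
For $j\in J(F)$ put $F_j=\{b\in F:|b_j|\le W^4\}$. We claim that
\begin{equation}\label{EqnDrop}
\phi(F_j)\le\phi(F)-1.
\end{equation}

Let $\mathcal A$ attain $\Phi(F_j)$, with rows coming from $b^{(1)},\dots,b^{(k)}\in F_j$ and with set of columns $I$. It is invertible, and $k\le r\le W$. Choose $b\in F$ with $|b_j|>W^8$, and choose $c_i\in\Q$ such that $b^*=b-\sum_ic_ib^{(i)}$ vanishes on $I$. If some $|c_i|\ge W$, then replacing the row $b^{(i)}$ by $b$ multiplies $|\det\mathcal A|$ by at least $W$. Otherwise
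$$
|b^*_j|\ge W^8-kW^5\ge W^7 .
$$
In this case $j\notin I$, and adjoining the row $b$ and the column $j$ gives a minor of order $k+1$ and of size at least $W^7|\det\mathcal A|$. In both cases $\Phi(F)\ge W\Phi(F_j)$, which proves \eqref{EqnDrop}.

Suppose now that $F$ is non-empty and $\#J(F)>2t$. Since $W^4=H^{1/20}$, each $b\in F$ lies in $F_j$ for all but at most $t$ indices $j\in J(F)$. So some $j\in J(F)$ satisfies $\#F_j\ge(1-t/\#J(F))\#F$. We have $\phi(F)\ge1$ by \eqref{EqnDrop}, and \eqref{EqnPhi} gives
$$
\log\#F-\log\#F_j\le\frac{2t}{\#J(F)}\le\frac{320\,\delta t}{\phi(F)}.
$$
Start from $F=X$ and repeat this step. By \eqref{EqnDrop} the values of $\phi$ strictly decrease, so we arrive at a non-empty $F^*$ with $\#J(F^*)\le2t$. Then $\rk F^*\le2\delta t$ by \eqref{EqnRank}. Using \eqref{EqnPacking} and $\phi(X)\le160r$, we obtain
$$
\log\#X\le2\delta t\log(1+8dG)+320\,\delta t\sum_{i\le160r}\frac1i\ll\delta t\log y .
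$$
Finally, \eqref{EqnRank} applied to a single vector shows that $\delta t\ge1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
Write $R=R_{\mathcal N}$. Let $a$ be the leading coefficient of $f$ and let $\alpha\ne\beta$ be two of its roots. Let $K=\Q(\alpha,\beta)\subset\C$ have degree $d$, class number $h_K$, and $w$ roots of unity. For $n\in\mathcal N$ put
$$
\xi_n=\frac{n-\alpha}{n-\beta}.
$$
The algebraic integers $a(n-\alpha)$ and $a(n-\beta)$ divide $a^{\deg f}f(n)$. Hence the exponent $e_\pfrak$ of a prime ideal $\pfrak$ in $\xi_n$ is zero unless $\pfrak|aR$. If $p$ is the prime below $\pfrak$, then
\begin{equation}\label{EqnExponents}
|e_\pfrak|\le d\,v_p(f(n))+O(1),\qquad\sum_\pfrak|e_\pfrak|\log p\ll h(\xi_n)\ll\log x .
\end{equation}

For each $\pfrak|aR$ choose a generator $\gamma_\pfrak$ of $\pfrak^{h_K}$. After multiplying by a unit we may assume that $h(\gamma_\pfrak)\ll\log p$; see Proposition 4.3.12 of \cite{EvertseGyory}. Let $\lambda_1,\dots,\lambda_r$ consist of $2\pi i$, the principal logarithms of a fixed system of fundamental units, and the principal logarithms of the $\gamma_\pfrak$. These numbers are linearly independent over $\Q$. We can take $A_j\ll\log p$ for $\gamma_\pfrak$, and $A_j\ll1$ for the others.

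By \eqref{EqnExponents}, the unit $\xi_n^{h_K}\prod_\pfrak\gamma_\pfrak^{-e_\pfrak}$ has height $O(\log x)$. So its $w$-th power is a product of the fundamental units with exponents $O(\log x)$. Taking the principal logarithm of $\xi_n$, we get
$$
wh_K\log\xi_n=\ell(b(n)),\qquad b(n)\in\Z^r,\qquad\|b(n)\|\ll\log x,
$$
where the coordinate of $b(n)$ at $\pfrak$ is $we_\pfrak$. The vectors $b(n)$ are distinct and non-zero, because the $\xi_n$ are distinct and different from $1$. Moreover $|\ell(b(n))|\ll1/x$.

For large $x$, Proposition \ref{PropCount} therefore applies to $X=\{b(n):n\in\mathcal N\}$ with
$$
H=\tfrac12\log x,\qquad G\ll1,\qquad y=C(1+\log R),
$$
where $C$ depends only on $f$. The integer $R$ has $O(y/\log y)$ prime factors, so $r\log y\ll y$. Part (i) gives $(\log2k)\log_2x\ll1+\log R$. In particular $R$ grows with $x$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQuadratic}]
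Keep the previous notation, and let $L=\log H\asymp\log_2x$. We have just seen that $L\log2k\ll y$ and $y\asymp\log R$. We must show that
\begin{equation}\label{EqnGoal}
\log2k\ll y(\log y)^2/L^2 .
\end{equation}
If $y>H^{1/1000}$, then $\log y\gg L$ and this is clear. So assume that $y\le H^{1/1000}$.

If the coordinate of $b(n)$ at $\pfrak$ has size greater than $H^{1/20}$, then $v_p(f(n))\ge H^{1/30}$ by \eqref{EqnExponents}. Since $\rad(f(n))\le R$, the bound \eqref{EqnProd} shows that this happens for $O(y/L)$ primes $p$. At most $d$ prime ideals lie over each of them, and there are $O(1)$ coordinates not attached to prime ideals. As $y/L\gg1$, part (ii) of Proposition \ref{PropCount} applies with $t\ll y/L$. It gives \eqref{EqnGoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmABC}]
Fix $0<\kappa<1$, let $x$ be large in terms of $\kappa$, and put
$$
P_0=2\kappa\frac{(\log_2x)^3}{(\log_3x)^2}.
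$$
As in the deduction of Corollary \ref{CoroP}, it suffices to show that at most $(\log x)^{O(\kappa)}$ triples satisfy $x\le c\le x^2$ and $P(abc)\le P_0$, with an absolute constant in the exponent.

For each such triple, some prime $p\le P_0$ satisfies $p^{v_p(c)}\ge x^{1/P_0}$. We count the triples for one $p$ at a time, at the cost of a factor $P_0$.

Take $K=\Q$, $\Omega=\C_p$ and $g=2p(p-1)$. For the primes $q\le P_0$ other than $p$ we have $q^g\equiv1\bmod p^2$. Let $\lambda_q$ be the $p$-adic logarithm of $q^g$ and let $A_q=g\log q$. These satisfy the assumptions of Section \ref{SecForms}. To a triple we attach the vector $z=(v_q(a)-v_q(b))_q$, which is non-zero and determines the triple. Since $g$ is even and $a\equiv-b\bmod p^{v_p(c)}$, we have
$$
|\ell(z)|=|(a/b)^g-1|_p\le x^{-1/P_0},\qquad\|z\|=g\log(ab)\le8P_0^2\log x .
$$
Thus we may take $H=(\log x)/P_0$ and $G=y=8P_0^3$ in Proposition \ref{PropCount}. Then $L\asymp\log_2x$ and $y\le H^{1/1000}$.

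Theorem 16.8 of \cite{PastenShimura} gives
$$
\prod_{q|abc}v_q(abc)\ll\rad(abc)^3\le4^{3P_0}.
$$
Hence $z$ has $O(P_0/L)$ coordinates of size greater than $H^{1/20}$. By part (ii) of Proposition \ref{PropCount}, the logarithm of the total number of triples is
$$
\ll\log P_0+\frac{P_0(\log P_0)^2}{(\log_2x)^2}\ll\kappa\log_2x,
$$
as required.
\end{proof}

\end{document}
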